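\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\vct}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\ge0}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ehr}{\operatorname{Ehr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Counting Draconian Sequences by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

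\begin{document}
\maketitle

\begin{abstract}
Dai, Hou, Liu, Thawinrak, and Wang proved that the support-enumerator of a bipartite graph is the $h^*$-polynomial of a root polytope. From this they derived a duality theorem, a formula for the number of lattice points in a Minkowski sum of cross polytopes, and the Ehrhart positivity of such sums. Their argument rests on Postnikov's lattice-point formula, and hence on mixed subdivisions. We give short proofs of all four results from Hall's theorem and linear algebra. A triangular matrix shows that a bipartite graph has at most as many draconian sequences as its dual, and exchanging the two sides forces equality. Everything else follows by stars and bars and inclusion--exclusion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Postnikov \cite{Postnikov} counted the lattice points in a Minkowski sum of coordinate simplices by means of fine mixed subdivisions and triangulations of root polytopes. Dai, Hou, Liu, Thawinrak, and Wang \cite{DHLTW} recently built on his formula to treat Minkowski sums of cross polytopes. We show here that their theorems can be proved from scratch, without subdividing any polytope. We begin with the notation and the statements, and then compare our argument with earlier ones.

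Let $G$ be a bipartite graph with left vertices $\ell_1,\dots,\ell_m$ and right vertices $r_1,\dots,r_n$, and let $I_i\subseteq[n]:=\{1,\dots,n\}$ index the neighbors of $\ell_i$. Exchanging the two sides gives the \emph{dual} graph $G^*$. For a vector $\vct a$ of nonnegative numbers, $|\vct a|$ is the sum of its entries and $s(\vct a)$ is the number of its positive entries.

\begin{definition}
The set of \emph{$G$-draconian sequences} and its \emph{support-enumerator} are
\[
D(G):=\Big\{\vct a\in\N^m \;\Big|\; \sum_{i\in J}a_i\le\Big|\bigcup_{i\in J}I_i\Big|\text{ for all }J\subseteq[m]\Big\},
\qquad
F_G(z):=\sum_{\vct a\in D(G)}z^{s(\vct a)}.
\]
\end{definition}

Form the \emph{augmented graph} $\widehat G$ by adding a left vertex $\ell_0$ and a right vertex $r_0$, joined to each other and to all old vertices on the opposite side. Its \emph{root polytope} is
\[
\mathcal R_{\widehat G}:=\conv\big(\vct e_i+\vct f_j\mid \ell_ir_j\text{ is an edge of }\widehat G\big)\subset\R^{m+1}\oplus\R^{n+1},
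\]
where $\vct e_0,\dots,\vct e_m$ and $\vct f_0,\dots,\vct f_n$ are the standard bases. The four theorems below are Theorems 1.2--1.5 of \cite{DHLTW}, and they hold for every $G$.

\begin{theorem}[The $h^*$-polynomial]\label{thm:hstar}
The polytope $\mathcal R_{\widehat G}$ has $h^*$-polynomial $F_G(z)$ and Ehrhart series
\[
\Ehr_{\mathcal R_{\widehat G}}(z)=\frac{F_G(z)}{(1-z)^{m+n+1}}.
\]
\end{theorem}

\begin{theorem}[Duality]\label{thm:duality}
The polynomials $F_G(z)$ and $F_{G^*}(z)$ are equal.
\end{theorem}

As explained in \cite[Section 4.3]{DHLTW}, Theorem \ref{thm:duality} contains the duality conjecture of Athanasiadis and Chapoton \cite{AC} for preorders.

For $I\subseteq[n]$, consider the simplex $\Delta^0_I:=\conv(\vct 0,\vct e_j\mid j\in I)$ and the cross polytope $\diamondsuit_I:=\conv(\vct 0,\pm\vct e_j\mid j\in I)$ in $\R^n$. For $\vct k\in\N^m$, put
\[
P_G(\vct k):=k_1\Delta^0_{I_1}+\dots+k_m\Delta^0_{I_m},
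\qquad
Q_G(\vct k):=k_1\diamondsuit_{I_1}+\dots+k_m\diamondsuit_{I_m}.
\]

\begin{theorem}[Lattice-point formula]\label{thm:count}
Set $c(0,k):=1$, and $c(a,k):=\sum_{r=1}^{\min(a,k)}2^r\binom kr\binom{a-1}{r-1}$ for $a\ge1$. Then, for all $\vct k\in\N^m$,
\[
|Q_G(\vct k)\cap\Z^n|=\sum_{\vct a\in D(G)}\prod_{i=1}^m c(a_i,k_i).
\]
\end{theorem}

\begin{theorem}[Ehrhart positivity]\label{thm:positive}
For all $\vct k\in\N^m$, the Ehrhart polynomial of $Q_G(\vct k)$ has only strictly positive coefficients.
\end{theorem}

Several routes to these theorems are known. The main one in \cite{DHLTW} quotes Postnikov's formula \cite[Theorem 11.3]{Postnikov}. A second, sketched there, quotes the theorem of K\'alm\'an and Postnikov \cite{KP} on interior polynomials. A third uses Oh's count of draconian sequences with a given support \cite{Oh}, which he obtained from fine mixed subdivisions. Ohsugi and Tsuchiya \cite[Propositions 3.3 and 3.4]{OT} combined this count with \cite{KP} to express $h^*_{\mathcal R_{\widehat G}}$ through perfect matchings, and the count is also quoted in the recent papers of Thawinrak \cite{Thawinrak} and Zhong \cite{Zhong}. In each route, the difficulty lies in the quoted result.

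We replace these results by a single linear-independence argument, which proves Postnikov's equality $|D(G)|=|D(G^*)|$ (Proposition \ref{prop:key}). The closest earlier work is that of Conca and Tsakiris \cite[Section 2]{CT}. They show that a product of linear ideals is minimally generated by certain products of generic linear forms. Our polynomials $p_{\vct a}$ are a dehomogenized case of theirs, and the triangular pattern we use is present in their proof. The hard half of their result is generation, which they prove using linear resolutions and saturation. Our observation is that this half is not needed here: independence gives $|D(G)|\le|D(G^*)|$, and \emph{the reverse inequality is the same statement for $G^*$}. Testing independence by triangular evaluation \cite{BF}, and turning a matching into a nonzero generic minor \cite{Edmonds}, are classical devices.

A second use of the symmetry gives Theorem \ref{thm:duality}, together with Oh's count, by inclusion--exclusion and without the root polytope. The slicing of $\mathcal R_{\widehat G}$, the clone graphs, and the passage from duality to Theorems \ref{thm:count} and \ref{thm:positive} follow \cite{DHLTW}. We prove these steps in full, in shortened form.

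\subsection*{Paper Organization}

Section \ref{sec:prelim} recalls Ehrhart's and Hall's theorems, the only results we quote, and records two elementary lemmas. Section \ref{sec:simplices} contains the linear-independence argument. The four theorems are deduced in Section \ref{sec:enumeration}, and Section \ref{sec:questions} poses two questions.

\section{Preliminaries}\label{sec:prelim}

We allow either side of a bipartite graph to be empty, and write $\vct 1$ for an all-ones vector.

\subsection{Ehrhart Theory}

If $P$ is a lattice polytope of dimension $d$, the number $i(P,t)$ of lattice points in $tP$ is a polynomial of degree $d$ in $t\in\N$ \cite{Ehrhart}. Hence
\[
\Ehr_P(z):=\sum_{t\ge0}i(P,t)z^t=\frac{h^*_P(z)}{(1-z)^{d+1}}
\]
for a polynomial $h_P^*$ with $h^*_P(1)\ne0$. In other words, the \emph{$h^*$-polynomial} is the numerator of the Ehrhart series in lowest terms.

\subsection{Hall's Theorem}

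Hall's theorem \cite{Hall} says that a finite family of sets has distinct representatives if and only if, for every $h$, any $h$ of its members together contain at least $h$ elements. For the family with $a_i$ copies of each $I_i$, it reads as follows.
\begin{itemize}
\item[(H)] A vector $\vct a\in\N^m$ lies in $D(G)$ if and only if the pairs $(i,h)$ with $i\in[m]$ and $0\le h<a_i$ can be given distinct labels $j(i,h)\in I_i$.
\end{itemize}

\begin{lemma}\label{lem:points}
Let $V_i:=\{\vct 0\}\cup\{\vct e_j\mid j\in I_i\}$.
\begin{enumerate}
\item[(a)] We have $D(G^*)=V_1+\dots+V_m=P_G(\vct 1)\cap\Z^n$.
\item[(b)] A point $\vct x\in\Z^n$ lies in $Q_G(\vct 1)$ if and only if $(|x_1|,\dots,|x_n|)\in D(G^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H) for $G^*$, a vector $\vct\beta$ lies in $D(G^*)$ exactly when each $r_j$ can be given $\beta_j$ of its neighbors, with no left vertex used twice. Let $\ell_i$ contribute $\vct e_j$ if it is given to $r_j$, and $\vct 0$ if it is unused. This shows that $D(G^*)=V_1+\dots+V_m$, a subset of $P_G(\vct 1)\subseteq Q_G(\vct 1)$. As $Q_G(\vct 1)$ is invariant under sign changes, the ``if'' part of (b) follows.

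Conversely, let $\vct x\in Q_G(\vct 1)$ and $J\subseteq[n]$. The triangle inequality gives $\sum_{j\in J}|x_j|\le|\{i\mid I_i\cap J\ne\varnothing\}|$, and these are the inequalities defining $D(G^*)$. This completes (b), and also (a), since the points of $P_G(\vct 1)$ are nonnegative.
\end{proof}

\subsection{Clone Graphs}

For $\vct k\in\N^m$, the \emph{clone graph} $G^{(\vct k)}$ has $k_i$ copies of $\ell_i$, each with neighborhood $I_i$. By convexity, $P_G(\vct k)=P_{G^{(\vct k)}}(\vct 1)$ and $Q_G(\vct k)=Q_{G^{(\vct k)}}(\vct 1)$.

\begin{lemma}\label{lem:clone}
The set $D(G^{(\vct k)})$ consists of the lists $(\vct w_1,\dots,\vct w_m)$ with $\vct w_i\in\N^{k_i}$ and $(|\vct w_1|,\dots,|\vct w_m|)\in D(G)$.
\end{lemma}

\begin{proof}
The inequality for $J\subseteq[m]$ follows from the inequality for the set of all copies of the $\ell_i$ with $i\in J$. The inequality for a set $U$ of copies follows from the inequality for the set of those $i$ such that $U$ contains a copy of $\ell_i$.
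\end{proof}

\section{Minkowski Sums of Simplices}\label{sec:simplices}

By Lemma \ref{lem:points}(a), the next statement says that $P_{G^*}(\vct 1)$ and $P_G(\vct 1)$ have equally many lattice points. It is due to Postnikov \cite{Postnikov}.

\begin{proposition}\label{prop:key}
Every bipartite graph $G$ satisfies $|D(G)|=|D(G^*)|$.
\end{proposition}

\begin{proof}
Since $G^{**}=G$, it suffices to prove $|D(G)|\le|D(G^*)|$. Take independent indeterminates $\gamma_{i,h,j}$ for $i\in[m]$, $0\le h\le n$ and $j\in I_i$, and work over the field $K$ of rational functions in them with rational coefficients. In $K[x_1,\dots,x_n]$, define
\[
\varphi_{i,h}:=1-\sum_{j\in I_i}\gamma_{i,h,j}\,x_j
\qquad\text{and}\qquad
p_{\vct a}:=\prod_{i=1}^m\varphi_{i,a_i}\quad\text{for }\vct a\in D(G).
\]
Every monomial of $p_{\vct a}$ has its exponent vector in $V_1+\dots+V_m=D(G^*)$. So all the $p_{\vct a}$ lie in a $K$-vector space of dimension $|D(G^*)|$, and we need only show that they are linearly independent.

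Fix $\vct a\in D(G)$, and consider the $|\vct a|$ linear equations
\begin{equation}\label{eq:system}
\varphi_{i,h}(\vct x)=0\qquad(i\in[m],\ 0\le h<a_i).
\end{equation}
Choose labels $j(i,h)$ as in (H), and set the unknowns $x_j$ whose index is not a label to zero. The resulting system is square. Its determinant is a nonzero polynomial, because it equals $\pm1$ when the $\gamma_{i,h,j(i,h)}$ are set to $1$ and all other $\gamma$'s to $0$. Hence \eqref{eq:system} has a solution $\vct\xi_{\vct a}\in K^n$ that involves only the $\gamma_{i,h,j}$ with $h<a_i$. Each $\varphi_{i,a_i}(\vct\xi_{\vct a})$ is then a polynomial with constant term $1$ in the unused indeterminates $\gamma_{i,a_i,j}$, so it is nonzero. Therefore
\[
p_{\vct a}(\vct\xi_{\vct a})\ne0,
\qquad\text{whereas}\qquad
p_{\vct b}(\vct\xi_{\vct a})=0\ \text{ if }b_i<a_i\text{ for some }i.
\]
With $D(G)$ in lexicographic order, the matrix $\big(p_{\vct b}(\vct\xi_{\vct a})\big)$ is thus triangular with nonzero diagonal. Hence the $p_{\vct a}$ are linearly independent.
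\end{proof}

\begin{example}
Let $I_1=\{1,2\}$ and $I_2=\{1\}$, so that $D(G)=\{00,01,10,11,20\}$. The $\varphi_{1,h}$ define generic lines $A_h$ in the plane, and the $\varphi_{2,h}$ define generic vertical lines $B_h$. The five test points are, in order, the origin, a point of $B_0$, a point of $A_0$, the point $A_0\cap B_0$, and the point $A_0\cap A_1$. The five products $p_{\vct a}$ form a basis of the span of $1,x_1,x_2,x_1^2,x_1x_2$.
\end{example}

Applying Lemma \ref{lem:points}(a) and Proposition \ref{prop:key} to a clone graph gives
\begin{equation}\label{eq:postnikov}
|P_G(\vct k)\cap\Z^n|=|D(G^{(\vct k)})|\qquad\text{for all }\vct k\in\N^m.
\end{equation}
In view of Lemma \ref{lem:clone}, this is Postnikov's lattice-point formula for $P_G(\vct k)$.

\section{Lattice-Point Enumeration}\label{sec:enumeration}

\subsection{The $h^*$-polynomial of the root polytope}

\begin{proof}[Proof of Theorem \ref{thm:hstar}]
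Let $G^+$ be $G$ with the extra left vertex $\ell_0$, whose neighborhood is $I_0:=[n]$. Group the edges of $\widehat G$ by their left endpoints. We see that $(\vct\alpha,\vct\beta)$ lies in $t\mathcal R_{\widehat G}$ exactly when
\[
\vct\alpha\ge\vct 0,\qquad |\vct\alpha|=t,\qquad
\vct\beta\in\sum_{i=0}^m\alpha_i\conv\big(\vct f_j\mid j\in\{0\}\cup I_i\big).
\]
The last condition says that $(\beta_1,\dots,\beta_n)\in P_{G^+}(\vct\alpha)$ and $\beta_0=t-\beta_1-\dots-\beta_n$. Hence
\[
\Ehr_{\mathcal R_{\widehat G}}(z)=\sum_{\vct\alpha\in\N^{m+1}}|P_{G^+}(\vct\alpha)\cap\Z^n|\,z^{|\vct\alpha|}.
\]
By \eqref{eq:postnikov} and Lemma \ref{lem:clone}, this series counts, by total length, the lists $(\vct w_0,\dots,\vct w_m)$ of finite words over $\N$ whose sums form a $G^+$-draconian sequence. Since $I_0=[n]$, the condition on the sums is
\[
\vct a:=(|\vct w_1|,\dots,|\vct w_m|)\in D(G)
\qquad\text{and}\qquad
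|\vct w_0|\le n-|\vct a|.
\]
By stars and bars, the words with sum at most $b$, and those with sum exactly $b$, have length generating functions
\[
\sum_{k\ge0}\binom{k+b}{b}z^k=\frac1{(1-z)^{b+1}}
\qquad\text{and}\qquad
\sum_{k\ge0}\binom{k+b-1}{b}z^k=\frac{z^{\min(b,1)}}{(1-z)^{b+1}},
\]
where $\binom{-1}{0}=1$. So each $\vct a\in D(G)$ contributes
\[
\frac1{(1-z)^{n-|\vct a|+1}}\prod_{i=1}^m\frac{z^{\min(a_i,1)}}{(1-z)^{a_i+1}}
=\frac{z^{s(\vct a)}}{(1-z)^{m+n+1}}.
\]
Summing over $\vct a$ gives the stated series. It is in lowest terms because $F_G(1)>0$, so $F_G$ is the $h^*$-polynomial.
\end{proof}

\subsection{Duality}

Theorem \ref{thm:duality} now follows as in \cite{DHLTW}, since $\mathcal R_{\widehat G}$ and $\mathcal R_{\widehat{G^*}}$ differ by a permutation of coordinates. It can also be read off directly from Proposition \ref{prop:key}, as follows.

\begin{proof}[Proof of Theorem \ref{thm:duality}]
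For $A\subseteq[m]$ and $B\subseteq[n]$, let $G[A,B]$ be the induced subgraph, and put
\[
g(A,B):=\sum_{A'\subseteq A,\ B'\subseteq B}(-1)^{|A\setminus A'|+|B\setminus B'|}\,\big|D(G[A',B'])\big|.
\]
By Proposition \ref{prop:key}, this number is unchanged when the two sides are exchanged.

Let $q(A,B)$ count the sequences in $D(G[A,B])$ with no zero entry. Sorting sequences by support gives $|D(G[A,B])|=\sum_{A'\subseteq A}q(A',B)$, so by inclusion--exclusion
\begin{equation}\label{eq:mobius}
g(A,B)=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}q(A,B').
\end{equation}
A sequence $\vct a$ counted by $q(A,B')$ satisfies $|A|\le|\vct a|\le|B'|$. Hence $g(A,B)=0$ if $|A|>|B|$. By symmetry, $g(A,B)=0$ also if $|A|<|B|$. Inverting \eqref{eq:mobius} gives $q(A,[n])=\sum_Bg(A,B)$, and $q(A,[n])$ is the number of sequences in $D(G)$ with support $A$. Therefore
\[
F_G(z)=\sum_{A,B}g(A,B)z^{|A|}=\sum_{A,B}g(A,B)z^{|B|}=F_{G^*}(z).\qedhere
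\]
\end{proof}

\begin{remark}
If $|A|=|B|$, then only $B'=B$ and $\vct a=\vct 1$ can contribute to \eqref{eq:mobius}. By (H), $g(A,B)$ is thus $1$ when $G[A,B]$ has a perfect matching, and $0$ otherwise. So the draconian sequences with support $A$ are as numerous as the sets $B$ that can be perfectly matched with $A$. This recovers Oh's count \cite{Oh} and the matching formulas in \cite[Theorem 3]{Thawinrak} and, through Theorem \ref{thm:hstar}, in \cite{OT}.
\end{remark}

\subsection{Lattice points in sums of cross polytopes}

There are $\binom kr\binom{a-1}{r-1}$ words in $\N^k$ with sum $a\ge1$ and exactly $r$ positive entries. Hence, for all $a,k\in\N$,
\begin{equation}\label{eq:c}
c(a,k)=\sum_{\vct w\in\N^k,\ |\vct w|=a}2^{s(\vct w)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $H:=G^{(\vct k)}$. By Lemma \ref{lem:points}(b), a lattice point of $Q_G(\vct k)=Q_H(\vct 1)$ is a sequence in $D(H^*)$ with a sign attached to each positive entry. Thus
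\[
|Q_G(\vct k)\cap\Z^n|=F_{H^*}(2)=F_H(2)=\sum_{\vct a\in D(G)}\prod_{i=1}^mc(a_i,k_i),
\]
where the second equality is Theorem \ref{thm:duality}, and the third is Lemma \ref{lem:clone} with \eqref{eq:c}.
\end{proof}

\subsection{Ehrhart Positivity}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
By \eqref{eq:c},
\[
\sum_{a\ge0}c(a,k)u^a=\Big(\frac{1+u}{1-u}\Big)^k=\exp\Big(2k\Big(u+\frac{u^3}3+\frac{u^5}5+\cdots\Big)\Big).
\]
So $c(a,k)$ is a polynomial in $k$ of degree $a$ with nonnegative coefficients. Deleting the vertices $\ell_i$ with $k_i=0$ does not change the polytope, so we may assume that every $k_i$ is positive. By Theorem \ref{thm:count},
\[
i(Q_G(\vct k),t)=\sum_{\vct a\in D(G)}\prod_{i=1}^mc(a_i,tk_i).
\]
The summand of $\vct a$ has nonnegative coefficients and degree exactly $|\vct a|$ in $t$. Lowering a positive entry by one preserves membership in $D(G)$, so $|\vct a|$ takes every integer value from $0$ to its maximum. Every coefficient of the sum is therefore positive.
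\end{proof}

\section{Further Questions}\label{sec:questions}

Triangulations give more than we have used. They apply to all connected bipartite graphs, and they produce bijections, whereas our proof only compares dimensions.

\begin{problem}
Can an independence argument combined with symmetry prove the theorem of K\'alm\'an and Postnikov \cite{KP} for connected bipartite graphs that are not of the form $\widehat G$?
\end{problem}

\begin{problem}
The coefficients of the polynomials $p_{\vct a}$ form an invertible matrix with rows indexed by $D(G)$ and columns by $D(G^*)$. Each nonzero term of its determinant gives a bijection between these sets. Which of these bijections come from triangulations of $\mathcal R_{\widehat G}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC}
C.~A. Athanasiadis and F.~Chapoton.
\newblock Polytopes and posets associated to preorders.
\newblock arXiv:2605.26916, 2026.

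\bibitem{BF}
L.~Babai and P.~Frankl.
\newblock \emph{Linear Algebra Methods in Combinatorics}.
\newblock Lecture notes, University of Chicago, 1992.

\bibitem{CT}
A.~Conca and M.~C. Tsakiris.
\newblock Resolution of ideals associated to subspace arrangements.
\newblock \emph{Algebra Number Theory}, 16, 2022. arXiv:1910.01955.

\bibitem{DHLTW}
Z.~Dai, Q.~Hou, Z.~Liu, W.~Thawinrak, and H.~Wang.
\newblock Counting lattice points in Minkowski sums of cross polytopes.
\newblock arXiv:2608.16037, 2026.

\bibitem{Edmonds}
J.~Edmonds.
\newblock Systems of distinct representatives and linear algebra.
\newblock \emph{J. Res. Nat. Bur. Standards Sect. B}, 71B:241--245, 1967.

\bibitem{Ehrhart}
E.~Ehrhart.
\newblock Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions.
\newblock \emph{C. R. Acad. Sci. Paris}, 254:616--618, 1962.

\bibitem{Hall}
P.~Hall.
\newblock On representatives of subsets.
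\newblock \emph{J. London Math. Soc.}, 10:26--30, 1935.

\bibitem{KP}
T.~K\'alm\'an and A.~Postnikov.
\newblock Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs.
\newblock \emph{Proc. Lond. Math. Soc.}, 114:561--588, 2017.

\bibitem{Oh}
S.~Oh.
\newblock Generalized permutohedra, $h$-vectors of cotransversal matroids and pure O-sequences.
\newblock \emph{Electron. J. Combin.}, 20(3), 2013. arXiv:1005.5586.

\bibitem{OT}
H.~Ohsugi and A.~Tsuchiya.
\newblock Reflexive polytopes arising from bipartite graphs with $\gamma$-positivity associated to interior polynomials.
\newblock \emph{Selecta Math. (N.S.)}, 26, 2020. arXiv:1810.12258.

\bibitem{Postnikov}
A.~Postnikov.
\newblock Permutohedra, associahedra, and beyond.
\newblock \emph{Int. Math. Res. Not.}, 2009(6):1026--1106, 2009.

\bibitem{Thawinrak}
W.~Thawinrak.
\newblock On support enumerators of polymatroids.
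\newblock arXiv:2611.35499, 2026.

\bibitem{Zhong}
Y.~Zhong.
\newblock Gamma-positivity of support enumerators of preorders.
\newblock arXiv:2611.16858, 2026.

\end{thebibliography}

\end{document}
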